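\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}

\title{Global asymptotic stability of KdV--Burgers fronts\\ in channels beyond the energy threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a weakly two-dimensional Korteweg--de Vries--Burgers (KdVB) system for undular bores in a channel of width $2L$. Bronski, Clifton, and Hur showed, under a spectral condition, that the planar front attracts all solutions when $2L<2L_{\max}\approx10$. Beyond this width the perturbation energy is no longer monotone. We prove global asymptotic stability for all $2L\leq15$, under the same spectral condition, for arbitrary square-integrable perturbations and in every $L^p$ with $p\in[2,\infty]$. In this range all solutions become planar exponentially fast, whatever the strength of dispersion. For moderate dispersion we also prove stability in channels of any width, if the transverse part of the perturbation is small. On the whole plane, global stability is false, although small localized perturbations decay for moderate dispersion.
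\end{abstract}

\section{Introduction}

This paper concerns the long-time behavior of the system
\begin{equation}\label{e:sys}
\left\{\begin{aligned}
&u_t+uu_x+v_y=\Delta u+\nu u_{xxx},\\
&v_t+u_y=\Delta v,
\end{aligned}\right.
\end{equation}
which Bronski, Clifton, and Hur \cite{BCH} adapted from Rajopadhye's model of undular bores \cite{Raj}. The unknowns are the surface displacement $u$ and the transverse velocity $v$, and $\nu\in\R$ is the dispersion parameter. In the channel $\R\times(-L,L)$ we impose
\begin{equation}\label{e:BC}
u_y=v=0\quad\text{at } y=\pm L,\qquad (u,v)=(u_0,v_0)\quad\text{at } t=0.
\end{equation}
The pair $(\phi(x),0)$ is a steady solution when $\phi$ is the KdVB front,
\begin{equation}\label{e:front}
\tfrac12(\phi^2-1)=\phi'+\nu\phi'',\qquad \phi(\pm\infty)=\mp1.
\end{equation}
The front exists for every $\nu$, approaches its limits exponentially together with its derivatives, and oscillates when $|\nu|>1/4$ \cite{BS}.

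In one dimension, Pego \cite{Pego} proved that monotone fronts are stable under small perturbations. Barker, Bronski, Hur, and Yang \cite{BBHY} allowed large perturbations by letting the front translate in time, as Kang and Vasseur \cite{KV} had done without dispersion. Their result rests on a spectral condition, Hypothesis~\ref{hyp} below, which they verified for $|\nu|\leq1/4$ and, by validated numerics, for $0.2533\leq|\nu|\leq3.9$. Chen, Eun, Kang, and Shen \cite{CEKS} treated $1/4<|\nu|<1/2$ analytically, and Stanislavova and Stefanov \cite{SS} obtained decay rates for localized data.

The closest work to ours is \cite[Theorem 2.1]{BCH}. Assuming Hypothesis~\ref{hyp} and global well-posedness in $H^3$, it gives convergence to a modulated front in $L^p$, $2<p<\infty$, provided that
\[
L<L_{\max}:=\frac{\pi}{2\sqrt{|\lambda_{\min}|}},
\]
where $\lambda_{\min}$ is the negative eigenvalue of $-\frac{d^2}{dx^2}+\frac12\phi'$. For the KP--Burgers and Zakharov--Kuznetsov--Burgers equations, Chen, Ravichandar, and Shen \cite{CRS} proved an $L^2$ contraction under a comparable restriction. Stability for $L>L_{\max}$ and for $L=\infty$ is posed as an open problem in \cite{BCH}.

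The number $L_{\max}$ is the exact limit of the energy method. If $L>L_{\max}$, the ground state of the above operator, multiplied by the first transverse cosine, is a perturbation whose energy initially grows. The same obstacle arises for shear flows, where it has been passed with computer-assisted polynomial Lyapunov functionals \cite{GC,FGC,DCG}.

In Section~\ref{s:global} we prove global asymptotic stability for $L\leq15/2$. This range is strictly larger than $L<L_{\max}$ for every $\nu$ satisfying Hypothesis~\ref{hyp}. Indeed, the negative eigenvalues of $-\frac{d^2}{dx^2}+V$, with $V$ real and rapidly decaying, satisfy $\sum|\lambda_j|^{1/2}\geq-\frac14\int V$ \cite{Sch}. Here $\int V=-1$ and there is only one such eigenvalue, so $L_{\max}\leq2\pi$. The computed values in \cite{BCH} are close to $5$, and $L_{\max}=\frac\pi2(1+\sqrt5)\approx5.08$ when $\nu=0$. We also remove the well-posedness assumption, allow all $L^2$ data, and include $p=2$ and $p=\infty$.

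In Section~\ref{s:wide} we treat every finite $L$ when $|\nu|\leq1$. There the planar part of the perturbation is arbitrary, but the transverse part must be small. In Section~\ref{s:plane} we show that the theorem of \cite{BCH} fails for $L=\infty$, and we prove a substitute for small localized data. We do not settle the case of arbitrary data with $15/2<L<\infty$.

\paragraph{Averaged dissipation and a weaker norm.}
We do not look for a monotone energy. We first compare the solution with a compression wave of the inviscid Burgers equation. This shows that a weighted time average of the dissipation per unit width is asymptotically at most $2/3$, the value for the front itself, for all $\nu$, $L$, and data. The argument combines relative entropy \cite{Daf} with the idea of a background flow \cite{DC}.

We then bound the growth rate of the transverse part of the solution by the dissipation, in the spirit of Lyapunov exponent estimates for the Navier--Stokes equations \cite{CF}. The gain comes from the choice of norm. The $L^2$ norm grows where the mean flow compresses, and the $H^{-1}$ norm in $x$ grows where it expands. In the $H^{-1/2}$ norm, most of the interaction cancels.

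\paragraph{Notation.}
In the channel we put $k=\pi/(2L)$, write $\bar h$ for the average of $h$ in $y$, and set $\tilde h=h-\bar h$. The symbol $\iint$ means $\frac1{2L}\int_{-L}^L\int_\R dx\,dy$, and $\|\cdot\|$ is the corresponding $L^2$ norm. We set
\[
z_0=(u_0-\phi,v_0),\qquad q=(\tilde u,v),\qquad D=\|\nabla u\|^2+\|\nabla v\|^2,\qquad m[h]=-\tfrac12\int_\R\phi'h\,dx.
\]
We call $q$ the transverse part. It satisfies the Poincar\'e inequality $\|q_y\|\geq k\|q\|$. Since $m[1]=1$,
\begin{equation}\label{e:local}
|h(x)|\leq|m[h]|+C(1+|x|)^{1/2}\|h'\|\qquad\text{for }h\in H^1(\R).
\end{equation}

\section{Global asymptotic stability for \texorpdfstring{$L\leq15/2$}{L <= 15/2}}\label{s:global}

The following condition is the one used in \cite{BBHY,BCH}. By \cite{BBHY} and Proposition~\ref{p:spec} below, it holds for all $|\nu|\leq3.9$.

\begin{hyp}[One bound state]\label{hyp}
For some $\eps\in(0,1)$, the operator $-(1-\eps)\frac{d^2}{dx^2}+\frac12\phi'$ on $L^2(\R)$ has exactly one negative eigenvalue.
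\end{hyp}

We define the position $x_0$ of the front and the perturbation $w$ by
\begin{equation}\label{e:shift}
w(x,y,t)=u(x+x_0(t),y,t)-\phi(x),\qquad \dot x_0=m[\bar w],\qquad x_0(0)=0.
\end{equation}
This is the modulation of \cite{BCH}, with their constant equal to $1/(4L)$. The right side of the differential equation is globally Lipschitz in $x_0$, locally uniformly in $t$, so $x_0$ is well defined.

\begin{theorem}[Global asymptotic stability]\label{t:main}
Let $\nu\in\R$, $0<L\leq15/2$, and $z_0\in L^2$. Then \eqref{e:sys}--\eqref{e:BC} has a unique global solution in the class of Proposition~\ref{p:wp}, and the following hold.
\begin{enumerate}
\item[(a)] There are $c=c(L)>0$ and $C>0$ such that $\|u(t)-\bar u(t)\|+\|v(t)\|\leq Ce^{-ct}$ for $t\geq0$.
\item[(b)] Under Hypothesis~\ref{hyp}, $\|w(t)\|^2+\|v(t)\|^2\leq\|z_0\|^2+C\|z_0\|^{4/3}$ for $t\geq0$, and
\begin{equation}\label{e:conv}
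\|w(t)\|_{H^2}+\|v(t)\|_{H^2}\to0\quad\text{as }t\to\infty.
\end{equation}
In particular, $w(t)$ and $v(t)$ tend to zero in $L^p$ for every $p\in[2,\infty]$.
\end{enumerate}
The constant $C$ depends only on $\phi$, $L$, and an upper bound for $\|z_0\|$.
\end{theorem}

The proof has three steps:
\begin{itemize}
\item Step 1: $q$ decays exponentially in the $H^{-1/2}$ norm in $x$.
\item Step 2: $q$ decays exponentially in $L^2$.
\item Step 3: for any $L$, Hypothesis~\ref{hyp} and $\int_0^\infty\|q\|^2dt<\infty$ imply \eqref{e:conv}.
\end{itemize}
We prepare for them with three propositions. The first is standard.

\begin{proposition}[Well-posedness]\label{p:wp}
In any channel, or on $\R^2$, each $z_0\in L^2$ gives a unique solution with $z:=(u-\phi,v)\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$. If $z_0\in H^2$, then $z$ is bounded in $H^2$ on bounded time intervals. If $\|z_0\|\leq1$, then $\|z(1)\|_{H^2}\leq C\|z_0\|$.
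\end{proposition}

\begin{proof}
In the channel, reflect $u$ evenly and $v$ oddly, which gives a $4L$-periodic problem in $y$. With $z=(h,v)$, the system reads
\[
z_t=\mathcal Az+(F_x,0),\qquad F=-\phi h-\tfrac12h^2,
\]
where $\mathcal A$ is $\Delta$ plus a skew-adjoint operator with constant coefficients. For given $F\in L^2_tL^2$, the Fourier transform yields a unique solution in $C_tL^2\cap L^2_tH^1$, and
\begin{equation}\label{e:lin}
\frac12\frac d{dt}\|z\|^2+\|\nabla z\|^2=-\iint Fh_x.
\end{equation}
Recall Ladyzhenskaya's inequality $\|h\|_{L^4}^2\leq C\|h\|\|h\|_{H^1}$. It shows that the map $F\mapsto-\phi h-\frac12h^2$ is a contraction on a small ball of $L^2(0,T;L^2)$ when $T$ is small. This gives local existence and uniqueness. For the nonlinear problem, the right side of \eqref{e:lin} is $-\frac12\iint\phi'h^2$. Hence $F\in L^2_tL^2$ up to any finite time, and the solution is global.

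For $n=1,2$, the Gagliardo--Nirenberg inequalities give $\|h^2\|_{H^n}\leq C\|h\|_{L^4}\|h\|_{H^n}^{1/2}\|h\|_{H^{n+1}}^{1/2}$. Applying \eqref{e:lin} to difference quotients, we obtain
\[
\frac d{dt}\|z\|_{H^n}^2+\|z\|_{H^{n+1}}^2\leq C(1+\|h\|_{L^4}^4)\|z\|_{H^n}^2.
\]
The coefficient is locally integrable in time. The remaining assertions follow from Gronwall's inequality, applied for $n=1$ and then $n=2$, and averaged over the starting time.
\end{proof}

\begin{proposition}[Averaged dissipation]\label{p:diss}
Let $\nu\in\R$, $L>0$, and $\delta>0$. For $0\leq t\leq T-1$,
\[
\frac{T-t}2\|q(t)\|^2+\int_0^t(T-r)D(r)\,dr\leq\Big(\frac13+\delta\Big)T^2+CT,
\]
where $C$ depends only on $\delta$, $\phi$, and an upper bound for $\|z_0\|$.
\end{proposition}

\begin{proof}
Put $\tau=T-t\geq1$. Let $\Phi^0=-x/\tau$ for $|x|\leq\tau$, and $\Phi^0=-\sgn x$ otherwise. Then $\Phi^0_t+\Phi^0\Phi^0_x=0$. Let $\Phi=\rho*\Phi^0$, where $\rho(x)$ is a smooth probability density supported in $[-1,1]$. We have $-1/\tau\leq\Phi_x\leq0$ and
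\[
\Phi_t+\Phi\Phi_x-\Phi_{xx}-\nu\Phi_{xxx}=G_x,\qquad G=\tfrac12\big(\Phi^2-\rho*(\Phi^0)^2\big)-\Phi_x-\nu\Phi_{xx}.
\]
Both $G$ and $\Phi_x$ are $O(1/\tau)$ and vanish for $|x|>\tau+1$. Thus $\|G\|^2+\|\Phi_x\|^2\leq C/\tau$.

Let $\mathcal E=\frac12(\|u-\Phi\|^2+\|v\|^2)$. By \eqref{e:lin} and Young's inequality, for any $\delta'\in(0,1)$,
\begin{align*}
\frac{d\mathcal E}{dt}&=-\frac12\iint\Phi_x(u-\Phi)^2-\|\nabla(u-\Phi)\|^2-\|\nabla v\|^2+\iint G(u-\Phi)_x\\
&\leq\frac{\mathcal E}\tau-(1-\delta')D+\frac C\tau.
\end{align*}
That is, $\frac d{dt}(\tau\mathcal E)+(1-\delta')\tau D\leq C$. Since $\|\Phi^0(\cdot,0)+\sgn\|^2=2T/3$, we have $\mathcal E(0)\leq(1+\delta')T/3+C$. Integrate in time, use $\mathcal E\geq\frac12\|q\|^2$, and take $\delta'$ small.
\end{proof}

For $\kappa\in(0,1)$, let $\Lambda$ be the Fourier multiplier in $x$ with symbol $\max(|\xi|,\kappa)$. The cutoff $\kappa$ serves only to make $\Lambda^{-1/2}$ bounded on $L^2$.

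\begin{proposition}[The nonlinear term in $H^{-1/2}$]\label{p:tri}
Let $\kappa=\kappa(L)$ be sufficiently small. Suppose that $u-\phi\in H^1$, and put
\[
f=\Lambda^{-1/2}\tilde u,\qquad \Pi=\iint\Big(\bar u\tilde u+\frac12\tilde u^2\Big)\partial_x\Lambda^{-1}\tilde u.
\]
Then, for every $s\in[4/3,3]$,
\[
|\Pi|\leq\|\nabla f\|^2+\Big(\frac{s\|\nabla u\|^2}{288k}+\frac{8k^2}{\pi^2(s^2-1)}-k^2\Big)\|f\|^2.
\]
\end{proposition}

\begin{proof}
Write the cosine series of $\tilde u$ as $\sum_{j\neq0}a_j(x)e^{ijk(y+L)}$, with $a_{-j}=a_j$ real. Using the unitary Fourier transform, put $F_j(\xi)=\max(|\xi|,\kappa)^{-1/2}|\hat a_j(\xi)|$. This is even in $j$ and in $\xi$. The indices $j,j'$ below are always nonzero. Set
\[
N=\|f\|^2,\quad X=\|f_x\|^2,\quad Y=\|f_y\|^2-k^2N\geq0,\quad M=X+Y+\frac{8k^2N}{\pi^2(s^2-1)}.
\]
For $\zeta>0$ and $n\in\mathbb Z$, write $\xi'=\zeta-\xi$ and define
\[
I_n(\zeta)=\sum_{j+j'=n}\int_0^\zeta\sqrt{\xi\xi'}\,F_j(\xi)F_{j'}(\xi')\,d\xi.
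\]
Let $\varrho=\sqrt{2(\xi^2+\xi'^2)}\geq\zeta$. The substitution $\xi=\zeta(1+r)/2$ gives
\begin{equation}\label{e:gamma}
\int_0^\zeta\frac{\xi\xi'}\varrho\,d\xi=\gamma\zeta^2,\qquad
\gamma=\frac18\int_{-1}^1\frac{1-r^2}{\sqrt{1+r^2}}\,dr=\frac{3\log(1+\sqrt2)-\sqrt2}8<0.154.
\end{equation}
The symbol of $\partial_x\Lambda^{-1}$ is $i\sigma(\xi)$, where $\sigma(\xi)=\xi/\max(|\xi|,\kappa)$ equals $\sgn\xi$ for $|\xi|\geq\kappa$.

\emph{The mean flow.} By symmetrization, the $y$-average of $\tilde u\,\partial_x\Lambda^{-1}\tilde u$ is $B_x$, where
\[
\hat B(\zeta)=\frac1{\sqrt{2\pi}}\sum_j\int_\R\frac{\sigma(\xi)+\sigma(\xi')}{2\zeta}\,\hat a_j(\xi)\hat a_j(\xi')\,d\xi.
\]
The term containing $\bar u$ is therefore at most $\|\bar u_x\|\|B\|$ in absolute value. Write $B=B_0+B_1$, where $B_0$ comes from $|\xi|,|\xi'|\geq\kappa$. Only frequencies of the same sign contribute to $B_0$, so $\|B_0\|^2\leq\frac1\pi\int_0^\infty\zeta^{-2}I_0^2\,d\zeta$. Put $F^2=\sum_jF_j^2$. The Cauchy--Schwarz inequality and \eqref{e:gamma} give
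\begin{equation}\label{e:B0}
\|B_0\|^2\leq\frac\gamma\pi\int_0^\infty\!\!\int_0^\infty\varrho\,F(\xi)^2F(\xi')^2\,d\xi\,d\xi'\leq\frac\gamma{2\pi}N\sqrt{NX}.
\end{equation}
In $B_1$, the factor multiplying $F_j(\xi)F_j(\xi')$ is at most $\min(\frac1{2\kappa},\frac1{|\zeta|})\sqrt{\kappa(\kappa+|\zeta|)}\leq1$. Young's convolution inequality then gives $\|B_1\|\leq C\sqrt\kappa\,N$.

\emph{The self-interaction.} The remaining term of $\Pi$ equals
\[
\frac i{6\sqrt{2\pi}}\sum_{j_1+j_2+j_3=0}\ \int_{\xi_1+\xi_2+\xi_3=0}\big(\sigma(\xi_1)+\sigma(\xi_2)+\sigma(\xi_3)\big)\prod_{l=1}^3\hat a_{j_l}(\xi_l)\,d\xi_1d\xi_2.
\]
Write it as $\Pi_0+\Pi_1$, where $\Pi_0$ comes from the region in which all $|\xi_l|\geq\kappa$. We have $\|\hat a_j\|_{L^1(-\kappa,\kappa)}\leq\sqrt2\,\kappa\|F_j\|$, $\sum_j\|a_j\|\leq C\|u_y\|$, and $\|\tilde u\|^2\leq N+\sqrt{NX}\leq CM$. Hence $|\Pi_1|\leq C\kappa\sqrt{NM}\,\|\nabla u\|$.

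In $\Pi_0$ the sum of the symbols is $\pm1$. The six possible sign patterns give equal bounds, so
\begin{equation}\label{e:P0}
|\Pi_0|^2\leq\frac1{2\pi}\Big(\sum_{n\neq0}\int_0^\infty|\hat a_n|I_n\,d\zeta\Big)^2\leq\frac{\|\nabla\tilde u\|^2}{4\pi}\sum_{n\neq0}\int_0^\infty\frac{I_n(\zeta)^2}{\zeta^2+n^2k^2}\,d\zeta.
\end{equation}
We estimate $I_n$ by the Cauchy--Schwarz inequality with the weight
\[
\omega=\frac{\varrho^2}{2s}+sk^2\mu_{jj'},\qquad \mu_{jj'}=(j-j')^2-2+2\sgn(jj')\geq0.
\]
Fix $n=j+j'\neq0$ and put $d=j-j'$. Then $d\equiv n\pmod2$ and $|d|\neq|n|$. If $|d|<|n|$, then $\mu_{jj'}=d^2$. If $|d|>|n|$, then $\mu_{jj'}=d^2-4\geq(|d|-2)^2$. Consequently,
\[
\sum_{j+j'=n}\frac1\omega\leq\sum_{d\equiv n\,(\mathrm{mod}\,2)}\frac1{\varrho^2/(2s)+sk^2d^2}
=\frac\pi{\sqrt2\,k\varrho}\times\begin{cases}\tanh b,&n\text{ odd},\\ \coth b,&n\text{ even},\end{cases}
\]
where $b=\pi\varrho/(2\sqrt2\,sk)$. Since $e^{2b}-1\geq4b^2$ and $s<\pi$, we have $\coth b\leq1+1/(2b^2)\leq1+4k^2/\zeta^2$. In both cases the last factor is at most $1+n^2k^2/\zeta^2$. By \eqref{e:gamma},
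\[
\frac{I_n(\zeta)^2}{\zeta^2+n^2k^2}\leq\frac{\pi\gamma}{\sqrt2\,k}\sum_{j+j'=n}\int_0^\zeta\omega\,F_j(\xi)^2F_{j'}(\xi')^2\,d\xi.
\]
Now integrate in $\zeta$ and sum the right side over all $n\in\mathbb Z$. The terms $jj'$ and $\sgn(jj')$ drop out because $F_j$ is even in $j$. We may thus replace $\mu_{jj'}$ by $(j^2-1)+(j'^2-1)$, and the sum of the integrals is $\frac12N(X/s+sY)$. So \eqref{e:P0} becomes
\begin{equation}\label{e:P00}
|\Pi_0|^2\leq\frac\gamma{8\sqrt2\,k}\|\nabla\tilde u\|^2N\Big(\frac Xs+sY\Big).
\end{equation}

\emph{Conclusion.} Observe that
\[
\frac{4\sqrt2\,k}\pi\sqrt{NX}\leq\Big(s-\frac1s\Big)X+\frac{8sk^2N}{\pi^2(s^2-1)}.
\]
Since $\|\bar u_x\|^2+\|\nabla\tilde u\|^2=\|\nabla u\|^2$, it follows from \eqref{e:B0} and \eqref{e:P00} that
\[
\big(\|\bar u_x\|\|B_0\|+|\Pi_0|\big)^2\leq\frac{\gamma s}{8\sqrt2\,k}\|\nabla u\|^2NM.
\]
The contributions of $B_1$ and $\Pi_1$ are at most $C(L)\sqrt{\kappa NM}\,\|\nabla u\|$. Because $\gamma/(8\sqrt2)<1/72$, for small $\kappa$ we get
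\[
|\Pi|\leq\Big(\frac s{72k}\|\nabla u\|^2NM\Big)^{1/2}\leq M+\frac s{288k}\|\nabla u\|^2N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Proposition~\ref{p:diss} with $T=2t+2$ gives
\begin{equation}\label{e:poly}
\|q(t)\|^2+\int_0^tD\,dr\leq C(1+t).
\end{equation}

\paragraph{Step 1:}
Let $\cN=\|\Lambda^{-1/2}q\|^2$. By \eqref{e:lin}, $\frac12\dot\cN+\|\nabla\Lambda^{-1/2}q\|^2=\Pi$. Proposition~\ref{p:tri} and the Poincar\'e inequality for $v$ yield
\begin{equation}\label{e:rate}
\frac12\dot\cN\leq\Big(\frac{sD}{288k}+\frac{8k^2}{\pi^2(s^2-1)}-k^2\Big)\cN,
\end{equation}
where $s\in[4/3,3]$ may depend on time. Given $t\geq2$, choose $T=9t/5$ and $s(r)=3(T-r)/T$. Then $s$ decreases from $3$ to $4/3$ on $[0,t]$. By Proposition~\ref{p:diss} and direct integration,
\[
\int_0^tsD\,dr\leq\frac95(1+3\delta)t+C,\qquad\int_0^t\frac{dr}{s^2-1}=\frac{3t}{10}\log\frac72.
\]
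The integral over $[0,t]$ of the coefficient in \eqref{e:rate} is therefore at most
\[
\Big(\frac{1+3\delta}{160k^3}+\frac{12}{5\pi^2}\log\frac72-1\Big)k^2t+C.
\]
For $L\leq15/2$ we have $k\geq\pi/15$, so $1/(160k^3)<0.681$. The second term in parentheses is less than $0.305$. With $\delta=10^{-3}$, the whole parenthesis is less than $-1/100$. For $t\leq2$ we use $s=2$ and \eqref{e:poly}. Thus
\[
\cN(t)\leq Ce^{-k^2t/50}\|q(0)\|^2\qquad\text{for }t\geq0.
\]

\paragraph{Step 2:}
By interpolation, $\|q\|^2\leq\cN^{2/3}\|\Lambda q\|^{2/3}\leq C\cN^{2/3}D^{1/3}$. Step 1 and \eqref{e:poly} give
\begin{equation}\label{e:intq}
\int_t^{t+1}\|q\|^2dr\leq Ce^{-ct}\|q(0)\|^{4/3}.
\end{equation}
Moreover,
\begin{equation}\label{e:q}
\frac12\frac d{dt}\|q\|^2+\|\nabla q\|^2=-\frac12\iint\bar u_x\tilde u^2\leq C\|\bar u_x\|\|q\|^{3/2}\|q_x\|^{1/2},
\end{equation}
so that $\frac d{dt}\|q\|^2\leq CD^{2/3}\|q\|^2$. Hence
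\[
\|q(t+1)\|^2\leq\int_t^{t+1}\|q\|^2dr+C\Big(\int_t^{t+1}D\,dr\Big)^{2/3}\Big(\int_t^{t+1}\|q\|^6dr\Big)^{1/3}.
\]
The right side decays exponentially by \eqref{e:poly} and \eqref{e:intq}. This proves (a).

\paragraph{Step 3:}
Now let $L$ be arbitrary, and assume Hypothesis~\ref{hyp}. We use the coercivity found in \cite{BBHY}, in the form
\begin{equation}\label{e:coer}
m[h^2]-m[h]^2\leq(1-\eps)\|h'\|^2\qquad\text{for }h\in H^1(\R).
\end{equation}
To see this, let $Q[h]=(1-\eps)\|h'\|^2-m[h^2]$. Then $Q[1]=-1$, and $h-m[h]$ is $Q$-orthogonal to $1$. If \eqref{e:coer} failed, $Q$ would be negative definite on the span of $h$ and $1$. Replacing $1$ by a wide cutoff would then produce two negative eigenvalues.

Put $E=\frac12(\|w\|^2+\|v\|^2)$ and $\cD=\|\nabla w\|^2+\|\nabla v\|^2+\dot x_0^2$. By \eqref{e:shift} and \eqref{e:coer},
\begin{equation}\label{e:E}
\dot E=-2\dot x_0^2-\|\nabla w\|^2-\|\nabla v\|^2+m[\bar w^2]+m\big[\overline{\tilde w^2}\big]\leq-\eps\cD+C\|q\|^2.
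\end{equation}
For $L\leq15/2$, this and \eqref{e:intq} give the bound in (b).

Suppose only that $\int_0^\infty\|q\|^2dt<\infty$. By \eqref{e:E}, $\cD$ is integrable and $E$ has a finite limit. To show that the limit is zero, we use a bounded version of the weighted estimate in \cite{SS}. Let $\theta(x)=\theta_0(|x|-R)$, where $\theta_0$ is smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Then $|\theta''|^2\leq C|\theta'|$, and $\phi\theta'\leq-\frac12|\theta'|$ for large $R$. From
\[
\bar w_t=\dot x_0(\phi'+\bar w_x)-\big(\phi\bar w+\tfrac12\bar w^2+\tfrac12\overline{\tilde w^2}\big)_x+\bar w_{xx}+\nu\bar w_{xxx}
\]
we obtain
\begin{align*}
\frac12\frac d{dt}\int\theta\bar w^2={}&\frac12\int\phi\theta'\bar w^2-\int\theta\bar w_x^2+\int\theta\phi'\big(\dot x_0\bar w-\tfrac12\bar w^2\big)+\frac12\int(\theta\bar w)_x\overline{\tilde w^2}\\
&+\int\theta'\big(\tfrac13\bar w^3-\tfrac12\dot x_0\bar w^2-\bar w\bar w_x+\tfrac32\nu\bar w_x^2\big)+\nu\int\theta''\bar w\bar w_x.
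\end{align*}
Let $J=\int|\theta'|\bar w^2$. The first term is at most $-J/4$. Since $E$ is bounded, we have $J\leq C$ and $\|\bar w\|_{L^\infty}^2+\|\tilde w\|_{L^4}^2\leq C\sqrt\cD$. Together with \eqref{e:local}, this bounds every other term by $C\sqrt{J\cD}+C\cD$. Hence $\frac d{dt}\int\theta\bar w^2\leq C\cD$, with $C$ independent of $R$.

By \eqref{e:local} and the Poincar\'e inequality, $2E\leq\int\theta\bar w^2+C_R\cD$. Evaluating this along times $t_n\to\infty$ with $\cD(t_n)\to0$, we find for each $t_0$ that
\[
2\lim_{t\to\infty}E(t)\leq\int\theta\bar w(t_0)^2dx+C\int_{t_0}^\infty\cD\,dt.
\]
Let $R\to\infty$ and then $t_0\to\infty$. It follows that $E\to0$, and so $\dot x_0\to0$. The last assertion of Proposition~\ref{p:wp}, applied on $[t,t+1]$ about the front $\phi(\cdot-x_0(t))$, now gives \eqref{e:conv}.
\end{proof}

\section{Stability in channels of arbitrary width}\label{s:wide}

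For moderate dispersion, no instability sets in at any finite width.

\begin{theorem}[Stability for every width]\label{t:wide}
Let $|\nu|\leq1$ and $0<L<\infty$. There is $C_0=C_0(\phi,L)$ such that \eqref{e:conv} holds for every $z_0\in L^2$ satisfying
\[
\|u_0-\bar u_0\|+\|v_0\|\leq\exp\big(-C_0(1+\|\bar u_0-\phi\|^2)\big).
\]
\end{theorem}

We apply the antiderivative method \cite{Pego,Goodman} to the transverse part alone. That method usually requires a monotone front. A two-sided version of \eqref{e:coer} takes the place of monotonicity.

\begin{proposition}[A two-sided variance bound]\label{p:spec}
Let $|\nu|\leq1$ and $\eps=1/160$. Then
\[
\big|m[h^2]-m[h]^2\big|\leq(1-\eps)\|h'\|^2\qquad\text{for }h\in H^1(\R).
\]
In particular, Hypothesis~\ref{hyp} holds, and
\begin{equation}\label{e:anti}
\|h'\|^2-\frac12\int\phi'h^2\geq\eps\|h'\|^2+m[h]^2.
\end{equation}
\end{proposition}

\begin{proof}
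Replacing $\phi(x)$ by $-\phi(-x)$ if necessary, we assume $0\leq\nu\leq1$. Put $\psi=-\phi'$, $\alpha=1-\phi$, and $\beta=1+\phi$, so that $\nu\psi'+\psi=\frac12\alpha\beta$. By Fubini's theorem,
\[
m[h^2]-m[h]^2=\int_{\R^2}K(x,x')h'(x)h'(x')\,dx\,dx',
\]
where $K$ is symmetric and $K(x,x')=\frac14\alpha(x)\beta(x')$ for $x\leq x'$. It suffices to show that $\int_{\R^2}K^2\leq79/80$.

The functions
\[
P=\tfrac\nu2\psi^2+\tfrac12\beta^2-\tfrac16\beta^3,\qquad U=\tfrac12\beta^2-\nu\beta\psi+\nu P
\]
vanish at $+\infty$ and satisfy $P'=-\psi^2$ and $U'=-\frac12\alpha\beta^2$. Since $P<P(-\infty)=2/3$, the front never takes the value $1$. Thus $\alpha>0$.

We next bound the overshoot; see \cite{CEKS} for related estimates. Let $x_1\leq\infty$ be the first point where $\phi=-1$. On $(-\infty,x_1)$, the equation for $\psi$ gives $0<\psi\leq1/2$. On the part of this interval where $r:=-\phi\in[0,1]$, the function $g=\psi-\frac12+\frac14r^3$ satisfies
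\[
\nu g'+\big(1-\tfrac34r^2\big)g\leq-\tfrac1{16}r^2(2-4r+3r^3)\leq0.
\]
Since $g\leq0$ at $r=0$, we conclude that $\psi\leq\frac12-\frac14r^3$ there.

If $x_1<\infty$, then $\nu>0$ and $\psi(x_1)\leq1/4$. Hence $\int_{x_1}^\infty\psi^2=P(x_1)\leq1/32$, and $U\leq\nu^2/32$ on $[x_1,\infty)$. At any critical point of $\beta$ in this interval, it follows that $\beta^2-\frac16\beta^3\leq\frac1{32}$. Thus $|\beta|<0.18$ on $[x_1,\infty)$. Whether or not $x_1$ is finite, we obtain
\[
\alpha(x)\leq\tfrac65\alpha(x')\quad\text{for }x<x',\qquad
I:=-\int\phi\psi^2\leq\int_0^1r\Big(\frac12-\frac{r^3}4\Big)dr+\frac{1.18}{32}<\frac14.
\]
The first inequality gives
\[
\int_{\R^2}K^2=\frac18\int_{x<x'}\alpha(x)^2\beta(x')^2\,dx\,dx'\leq\frac3{10}\int\alpha U.
\]
The equation for $\psi$ and integration by parts give
\[
\int\alpha\beta^2=4+\tfrac43\nu,\quad\int\alpha\beta\psi=\tfrac43,\quad\int\alpha\psi^2=\tfrac23+I,\quad\int\alpha^2\beta^2=\tfrac83+4\nu I.
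\]
Since $\frac12\beta^2-\frac16\beta^3=\frac16\beta^2(1+\alpha)$, these combine to
\[
\int\alpha U=2+\tfrac49\nu+\tfrac59\nu^2+\tfrac76\nu^2I\leq\tfrac{79}{24}.
\]
This proves the variance bound, and \eqref{e:anti} follows. The operator in Hypothesis~\ref{hyp} is nonnegative on $\{m[h]=0\}$, so it has at most one negative eigenvalue. It has one because $\int\phi'<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wide}]
Let $Z=(W,V)=(\partial_x+\kappa)^{-1}q$, with $\kappa>0$ to be chosen. Then $\|q\|^2=\|Z_x\|^2+\kappa^2\|Z\|^2$, and
\[
(\partial_x+\kappa)^{-1}(\bar u\tilde u)_x=\bar uW_x+\kappa(\partial_x+\kappa)^{-1}(\bar u_xW).
\]
By Young's convolution inequality, the last term has norm at most $\sqrt\kappa\,\|\bar u_x\|\|W\|$. Therefore
\[
\frac12\frac d{dt}\|Z\|^2\leq-\|\nabla Z\|^2+\frac12\iint\bar u_xW^2+\sqrt\kappa\,\|\bar u_x\|\|W\|^2+\|\tilde u\|_{L^4}^2\|W\|.
\]
After a translation, $\bar u_x=\phi'+\bar w_x$. Fix $\kappa$ with $\sqrt\kappa\,\|\phi'\|\leq k^2/2$. Applying \eqref{e:anti} for each $y$, together with the Poincar\'e and Ladyzhenskaya inequalities, we get
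\[
\frac12\frac d{dt}\|Z\|^2\leq-c\|q\|^2+C\sqrt\cD\,\|q\|\|\nabla q\|.
\]
The identity in \eqref{e:q} similarly gives
\[
\frac12\frac d{dt}\|q\|^2\leq-\|\nabla q\|^2+C\|q\|^2+C\sqrt\cD\,\|q\|\|\nabla q\|.
\]
For a large constant $A$, the quantity $\mathcal F=\|q\|^2+A\|Z\|^2$ is comparable to $\|q\|^2$ and satisfies
\[
\dot{\mathcal F}+\|\nabla q\|^2\leq C\cD\mathcal F.
\]
As long as $\int_0^t\|\nabla q\|^2\leq1$, inequality \eqref{e:E} gives $\int_0^t\cD\leq C(1+\|z_0\|^2)$. Gronwall's inequality then yields
\[
\int_0^t\|\nabla q\|^2\leq C\|q(0)\|^2e^{C(1+\|z_0\|^2)}\leq\frac12
\]
if $C_0$ is large. By continuity this holds for all $t$, and Step 3 of the proof of Theorem~\ref{t:main} applies.
\end{proof}

\section{Instability and stability on the whole plane}\label{s:plane}

In this section $\iint$ and $\|\cdot\|$ refer to Lebesgue measure on $\R^2$. Distinct translates of $\phi$ are at infinite distance in $L^p(\R^2)$ for $p<\infty$. We must therefore take $x_0=0$, and we write $z=(w,v)=(u-\phi,v)$.

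\begin{theorem}[Failure of global stability]\label{t:false}
Let $\nu\in\R$. There is a dense $G_\delta$ set of data $z_0\in H^3(\R^2)$ for which
\[
\limsup_{t\to\infty}\|z(t)\|_{L^p}=\infty\qquad\text{for every }p\in[2,5/2).
\]
\end{theorem}

Perturbations that are long in $x$ drift toward the front with speed $1/2$ and pile up there. We detect this with an approximate solution of the adjoint linearized equation.

\begin{proof}
Let $T$ be large and $R=T^{3/4}$. Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $0\leq t\leq T$, put
\[
\theta(x,t)=\chi\Big(\frac{|x|-(T-t)/2}R\Big),\qquad G(y,t)=\frac T{\sqrt{2T-t}}\exp\Big(-\frac{(y-t)^2}{4(2T-t)}\Big).
\]
Then $2\theta_t=\sgn(x)\theta_x$ and $G_t+G_y+G_{yy}=0$. Also $G=O(\sqrt T)$ and $G_y=O(1)$. Define
\[
I_T(t)=\iint(w+v)\theta G_y-\frac12\iint(w-v)\theta_tG.
\]
With $F=\phi w+\frac12w^2$, we have $(\partial_t\pm\partial_y-\Delta)(w\pm v)=-F_x+\nu w_{xxx}$. The terms in $(w-v)\theta_tG_y$ cancel, leaving
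\begin{align*}
\dot I_T={}&\iint\big((w+v)\theta_{xx}-\nu w\theta_{xxx}+(\phi+\sgn x)w\theta_x+\tfrac12w^2\theta_x\big)G_y\\
&-\frac12\iint\big((w-v)(\theta_{tt}+\theta_{txx})+F\theta_{tx}-\nu w\theta_{txxx}\big)G.
\end{align*}
The coefficients of the linear terms are $O(\sqrt T/R^2)=O(1/T)$, and those of $w^2$ are $O(1/R)$. All are supported on a set of length $2R$ in $x$, and have Gaussian decay on the scale $\sqrt T$ in $y$. Put $a=\frac54(1-\frac1p)\in[\frac58,\frac34)$. H\"older's inequality gives
\[
|\dot I_T|\leq CT^{a-1}\|z\|_{L^p}+CT^{\frac12-\frac5{2p}}\|z\|_{L^p}^2,\qquad|I_T(T)|\leq CT^a\|z(T)\|_{L^p}.
\]
If $\|z(t)\|_{L^p}$ is bounded on $[0,\infty)$, it follows that $|I_T(0)|\leq CT^a$.

On the other hand, $z_0\mapsto I_T(0)$ is a bounded linear functional on $H^3$. Testing it on $w_0=v_0=\theta G_y|_{t=0}$ shows that its norm is at least $cT^{3/4}$. Apply the Banach--Steinhaus theorem along a sequence $a\uparrow3/4$. We obtain a dense $G_\delta$ set on which $\sup_TT^{-a}|I_T(0)|=\infty$ for every $a<3/4$. For such data $\|z(t)\|_{L^p}$ is unbounded. By Proposition~\ref{p:wp}, it is bounded on bounded time intervals.
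\end{proof}

Localization removes this mechanism. The next result needs no zero-mass condition.

\begin{theorem}[Small localized perturbations]\label{t:plane}
Let $|\nu|\leq1$. If $\delta:=\|(1+x^2+y^2)z_0\|_{H^2}$ is sufficiently small, then
\[
\sup_{y\in\R}\|z(\cdot,y,t)\|_{L^2(\R)}\leq C\delta(1+t)^{-1/8}\qquad\text{for }t\geq0.
\]
\end{theorem}

\begin{proof}
As in \cite{Goodman}, we first remove the mass on each line $y=\text{const}$. Let $A(y,t)$ and $B(y,t)$ solve
\[
A_t+B_y=A_{yy},\qquad B_t+A_y=B_{yy},\qquad(A,B)|_{t=0}=\frac12\int z_0\,dx.
\]
Let $S$ solve $S_t=\Delta S-B\phi'$ with $S|_{t=0}=0$. The Fourier transform of $B$ has the form $\sum_\pm c_\pm(\eta)e^{(\pm i\eta-\eta^2)t}$, with $\|c_\pm\|_{L^\infty}+\|\eta^2c_\pm\|_{L^2}\leq C\delta$. Hence
\[
\hat S=-\widehat{\phi'}(\xi)\,e^{-\eta^2t}\sum_\pm c_\pm(\eta)\frac{e^{\pm i\eta t}-e^{-\xi^2t}}{\xi^2\pm i\eta}.
\]
Write $\tau=1+t$. These formulas give, for $j=0,1$,
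\begin{gather*}
\|\partial_y^j(A,B)\|_{L^2}\leq C\delta\tau^{-\frac14-\frac j2},\qquad\|\partial_y^j(A,B)\|_{L^\infty}\leq C\delta\tau^{-\frac12-\frac j2},\\
\|\partial_y^jS_y\|^2+\|\partial_y^jS_{xy}\|^2\leq C\delta^2\tau^{-\frac34-j},\qquad\|S_{xx}\|_{L^\infty_yL^2_x}\leq C\delta\tau^{-\frac12}.
\end{gather*}

We write $w=-A\phi'+W_x$ and $v=-B\phi'+S_{xx}+V_x$, where $Z=(W,V)$ solves
\begin{gather*}
W_t+\phi W_x+V_y=\Delta W+\nu W_{xxx}+f,\qquad V_t+W_y=\Delta V,\\
f=-\tfrac12W_x^2+\phi'h-S_{xy},\qquad h=AW_x-\tfrac12A^2\phi'.
\end{gather*}
To construct $Z$, take the antiderivative at $t=0$ and solve these equations by Duhamel's formula, with $w+A\phi'$ in place of $W_x$ in $\phi W_x$ and in $f$. Uniqueness for the linear problem then identifies $Z_x$. With $\eps=1/160$ and $j=0,1$, set
\[
\cN_j=\|\partial_y^jZ\|^2+\eps\|\partial_y^jZ_x\|^2,\qquad\cD_j=\|\nabla\partial_y^jZ\|^2+\|\nabla\partial_y^jZ_x\|^2+\|\phi'\partial_y^jW\|^2.
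\]
Hardy's inequality gives $\cN_j(0)\leq C\delta^2$. By \eqref{e:anti}, \eqref{e:local}, and $-\phi'\leq1/2$,
\[
\frac12\dot\cN_j+c\cD_j\leq\iint\partial_y^jf\;\partial_y^j(W-\eps W_{xx}).
\]

The terms $\phi'h$ and $S_{xy}$ contribute at most $C(\|\partial_y^jh\|+\delta\tau^{-\frac38-\frac j2})\sqrt{\cD_j}$, where
\[
\|h\|\leq C\delta\big(\sqrt{\cD_0}+\tau^{-3/4}\big),\qquad\|h_y\|\leq C\delta\big(\sqrt{\cD_1}+\tau^{-1}\sqrt{\cD_0}+\tau^{-5/4}\big).
\]
Let $\sigma=(\cN_0\cN_1)^{1/4}$. The one-dimensional inequality $\|g\|_{L^\infty}^2\leq\|g\|_{L^2}\|g'\|_{L^2}$ gives $\|Z\|_{L^\infty_yH^1_x}\leq C\sigma$ and
\[
\iint|W_xW_{xy}W_y|\leq\|W_x\|_{L^\infty_yL^2_x}\|W_{xy}\|\|W_y\|_{L^2_yL^\infty_x}\leq C\|W_x\|^{1/2}\|W_y\|^{1/2}\|W_{xy}\|^2.
\]
These two bounds show that $\frac12W_x^2$ contributes at most $C\sigma\cD_j$. As long as $\sigma$ is small, we therefore have
\[
\dot\cN_0+c\cD_0\leq C\delta^2\tau^{-3/4},\qquad\dot\cN_1\leq C\delta^2\tau^{-7/4}+C\tau^{-2}\cD_0.
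\]
The first inequality gives $\cN_0+\int_0^t\cD_0\leq C\delta^2\tau^{1/4}$. Since $\cN_1\leq\cD_0$, the second gives $\tau\cN_1\leq C\delta^2\tau^{1/4}$. Thus $\sigma\leq C\delta\tau^{-1/8}$. By continuity this holds for all time when $\delta$ is small. The theorem follows from the decomposition of $z$.
\end{proof}

\section{Concluding remarks}

Global stability persists well past the width at which the energy ceases to be monotone, and it fails on the whole plane. The natural remaining conjecture is that Theorem~\ref{t:main}(b) holds for every finite $L$. We have neither proved nor disproved it.

We do not expect the number $15/2$ to be sharp. It enters only in Step 1, where the transverse damping rate $k^2$ must overcome a growth rate controlled by the dissipation. The bound on the dissipation does not improve as $L$ grows, so better constants alone cannot reach all widths. By Step 3, the conjecture would follow if the transverse part of every solution were square-integrable in time.

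\end{document}
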